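\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Quadratic Voting with Common Values\\ and Aggregate Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under Quadratic Voting (QV), each of $N$ voters buys votes for one of two
alternatives at a cost equal to the square of the number bought. The known
efficiency theorems for QV assume that every voter knows both her own value
and the distribution of values in the electorate. We drop both assumptions
and study all Bayes--Nash equilibria, including mixed and asymmetric ones, as
$N\to\infty$. When values are partially common and signals are ordered by
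likelihood ratio, QV has equilibria that make the choice of a fully informed
utilitarian planner with probability tending to one. With the logistic
outcome rule and sufficiently rich signals, every equilibrium does so. When
the distribution of values is uncertain and values are affiliated, an
election whose result remains in doubt is asymptotically no worse than a coin
toss, and this bound is sharp. Without affiliation there is no guarantee: a
doubt about the distribution whose probability is only slightly larger than
$1/N$ can support an equilibrium that elects the worse alternative with
probability tending to one.
\end{abstract}

\section{Introduction}

Suppose that $N$ people must adopt one of two alternatives, $+$ or $-$. Under
\emph{Quadratic Voting} (QV), proposed by Weyl \cite{W13}, each of them buys a
positive or negative number $v$ of votes for $v^2$ dollars, and the decision
follows the vote total. Each payment can be handed to the other voters, so
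the budget balances, and the rule uses no information about the electorate.
Its purpose is to select the alternative with the greater total value, which
majority rule often fails to do.

The usual argument for QV runs as follows. A voter buys votes in proportion
to her value multiplied by the chance that the election is close. If all
voters agree about this chance, the vote total is proportional to the total
value. Lalley and Weyl \cite{LW} turned the argument into a theorem: with
bounded, independent, identically distributed private values, symmetric
equilibria are asymptotically efficient. Eguia and Xefteris \cite{EX} treated
other cost functions. Eguia, Immorlica, Lalley, Ligett, Weyl and Xefteris
\cite{EILLWX} proved efficiency for any number of alternatives under a
logistic outcome rule, and Monroe and Waggoner \cite{MoW} gave
finite-population bounds for that rule under complete information. In these
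theorems the mean value of each alternative is common knowledge. Unless the
means are tied, everyone knows before the vote which alternative is better.

Elections are usually held when this is not known. A voter may be unsure how
a policy will affect her, and other voters may hold evidence on the point.
This is the case of \emph{partially common values}. She may also be unsure
how popular the policy is, which is the case of \emph{aggregate uncertainty}.
Lalley and Weyl close their paper by posing both as open problems. In both,
the premise of the usual argument fails, because a voter's type tells her
something about whether the election will be close.

The closest earlier work is Weyl's heuristic study \cite{W17}, which examines
examples of both kinds under conjectures about the structure of equilibria.
For private values it arrives at the cutoff equation that we prove in
Theorem~\ref{thm:aff}. The force behind that equation is the underdog effect
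that Myatt \cite{Myatt} studied for costly voting; see also \cite{GLZ}. The
losses in Weyl's examples are small, and Lalley and Weyl report knowing no
example in which aggregate uncertainty costs more than $10\%$ of welfare. On
the other hand, Benhaim, Hemenway Falk and Tsoukalas \cite{BFT} show that with
common values and unequally informed voters QV can do worse than linear
pricing.

For common values the benchmark is the theorem of Feddersen and Pesendorfer
\cite{FP}, by which a large election under one-person-one-vote reaches the
decision of a fully informed majority. That decision ignores intensity of
preference, and the theorem can fail if news that is good for some voters is
bad for others \cite{Bh}. Krishna and Morgan \cite{KM} obtain the utilitarian
outcome from costly voluntary voting in a model with two states and two
ideologies. To our knowledge no corresponding theorem has been proved for QV.

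This paper makes three contributions.

(1) It proves a utilitarian jury theorem for QV. Although nobody knows which
alternative is better, the mechanism pools the voters' evidence and weighs
their intensities at the same time. The state is continuous, and individual
values need not be monotone in it.

(2) It characterizes the limits of equilibria under aggregate uncertainty
with affiliated values, and finds the exact worst case for elections whose
result remains in doubt. The inefficiency is at most $50\%$, and it can be
arbitrarily close to $50\%$ in every equilibrium.

(3) It determines how much doubt the efficiency theorem of \cite{LW} can bear.
Contaminating the prior with probability $o(1/N)$ is harmless. Contaminating
it with probability much larger than $(\log N)^2/N$ can raise the inefficiency
to $100\%$.

All three rest on a short entropy argument that describes the votes in an
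arbitrary equilibrium.

\section{Statement of Main Results}

\subsection{Model Assumptions}

A state $\theta\in\Theta$ is drawn from a prior $G$. Given $\theta$, the
voters' types $t_1,\dots,t_N$ are independent, with a common law $F_\theta$ on
a Borel subset of a Euclidean space. Voter $i$ observes only $t_i$. Her value
is $u(t_i,\theta)$, and we say that values are \emph{private} if
$u(t,\theta)=t$. Let $F=\int F_\theta\,G(d\theta)$ be the law of a single type,
and suppose that
\[
 F_\theta(dt)=\ell(t,\theta)\,F(dt),\qquad
 \int \ell(t,\theta)\,G(d\theta)=1\quad\text{for every }t .
\]
The posterior of a voter of type $t$ is then $\ell(t,\theta)G(d\theta)$.

Voter $i$ buys $v_i\in\mathbb R$ votes and receives
\[
 u(t_i,\theta)\Psi(V)-v_i^2,\qquad V=\sum_{j=1}^N v_j .
\]
Here $\Psi$ is the \emph{payoff function}: alternative $+$ is adopted with
probability $(1+\Psi(V))/2$. Rebates of the other voters' payments do not
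affect incentives and are omitted. We assume the following, for some
constants $L,M\ge1$.
\begin{itemize}
\item[(M1)] The functions $u$ and $\ell$ are measurable, bounded by $L$ in
absolute value, and $L$-Lipschitz in $\theta\in[0,1]$.
\item[(M2)] $\Theta=[0,1]$, and $G$ has a density bounded away from $0$ and
$\infty$.
\item[(M3)] $\Psi$ is odd, nondecreasing and $C^2$, with $\Psi(+\infty)=1$. Its
derivative $\psi$ is positive wherever $|\Psi|<1$, and
$\psi(v)+|\psi'(v)|\le Me^{-|v|/M}$.
\end{itemize}
Assumption (M3) covers every payoff function allowed in \cite{LW}. It also
covers the \emph{logistic} functions $\Psi(v)=\tanh(\gamma v/2)$, $\gamma>0$,
which give the two-alternative case of the mechanism in \cite{EILLWX,MoW}.
Except in Theorem~\ref{thm:frag}, the environment is fixed as $N$ grows.

A strategy is a measurable function $v_i=v_i(t_i,z_i)$, where the $z_i$ are
uniform random variables, independent of each other and of everything else.
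An \emph{equilibrium} is any Bayes--Nash equilibrium in such strategies. As in
\cite{LW}, the \emph{expected inefficiency} is
\[
 EI=\frac12-\frac{E[U\Psi(V)]}{2E|U|},\qquad U=\sum_{i=1}^N u(t_i,\theta).
\]
It is $0$ for a planner who sees the state and all the types, $1/2$ for a coin
toss, and $1$ for a rule that always chooses wrongly.

Let $\mu(\theta)=\int u(t,\theta)F_\theta(dt)$ be the mean value in state
$\theta$. A sequence of equilibria with $N\to\infty$ has \emph{cutoff}
$\hat\theta\in(0,1)$ if $\Psi(V)-\sgn(\theta-\hat\theta)\to0$ in probability.
Since $E|U/N-\mu(\theta)|\le L/\sqrt N$, such a sequence satisfies
\begin{equation}\label{eq:EI}
 EI\longrightarrow \frac12-
 \frac{\int\mu(\theta)\sgn(\theta-\hat\theta)\,G(d\theta)}{2\int|\mu|\,dG}.
\end{equation}
The sequence is a \emph{landslide} if $\Psi(V)\to1$ in probability or
$\Psi(V)\to-1$ in probability, so that the winner is known in advance.

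\subsection{Existence of Equilibria}

An equilibrium exists for every $N$, by a theorem of Balder \cite{Balder}.
Proposition~\ref{prop:exist} below contains this fact, in a stronger form that
we use to construct equilibria with prescribed behavior.

\subsection{Rationale}\label{ssec:rationale}

Suppose that close elections occur only near a state $\hat\theta$. A voter of
type $t$ assigns them a probability proportional to $\ell(t,\hat\theta)$, and
her value in that event is $u(t,\hat\theta)$. Her vote should therefore be
proportional to $u(t,\hat\theta)\ell(t,\hat\theta)$. For the election to be
close in state $\hat\theta$, these votes must average to zero under
$F_{\hat\theta}$. So $\hat\theta$ should be a zero of
\begin{equation}\label{eq:W}
 W(\theta)=\int u(t,\theta)\,\ell(t,\theta)^2\,F(dt).
\end{equation}
Efficiency calls for a zero of $\mu$, which is the same integral with $\ell$
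in place of $\ell^2$. If tastes are independent of evidence, $W$ is a positive
multiple of $\mu$ and the zeros agree. If a voter's taste is itself evidence
about the state, they need not agree.

\subsection{Main Results}

\subsubsection{Partially common values}

We use the information structure of \cite{FP}, under the following
assumptions.
\begin{itemize}
\item[(C1)] A type is a pair $t=(x,s)$. The taste $x$ is independent of
$(\theta,s)$, and the signal $s$ is real and not almost surely constant. The
value is $u=u(x,\theta)$, and $\ell=\ell(s,\theta)$.
\item[(C2)] $\ell\ge1/L$, and $\partial_\theta\log\ell(s,\theta)$ is continuous
in $\theta$ and strictly increasing in $s$.
\item[(C3)] For some $\theta_0\in(0,1)$ and $c>0$ we have
$\mu(\theta)(\theta-\theta_0)\ge c(\theta-\theta_0)^2$ for all $\theta$. The
random variable $u(x,\theta_0)$ is not almost surely zero.
\end{itemize}
Thus $+$ is the better alternative exactly when $\theta>\theta_0$. Only the
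mean value is required to cross zero once; individual values may rise or fall
with the state. Signals are called \emph{rich} if the following holds.
\begin{itemize}
\item[(R)] There are bounded statistics $\xi_+(s)$ and $\xi_-(s)$ such that
$(\theta-\theta_0)E[\xi_\pm\mid\theta]\ge0$ for all $\theta$, and
$E\xi_-<0<E\xi_+$.
\end{itemize}
Every natural exponential family with bounded, infinite support satisfies
(C2) and (R), whatever $G$ and $\theta_0$ may be (Appendix~\ref{app:rich}).

\begin{theorem}\label{thm:jury}
Assume (M1)--(M3) and (C1)--(C3).
\begin{itemize}
\item[(i)] There are equilibria, one for each $N$, along which $EI\to0$.
\item[(ii)] Every sequence of equilibria with no landslide subsequence has
cutoff $\theta_0$, and satisfies $EI\to0$.
\item[(iii)] If $\Psi$ is logistic and signals are rich, there are constants
$\beta_N\to0$ such that $EI\le\beta_N$ in every equilibrium.
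\end{itemize}
\end{theorem}

For example, let $u=\theta-x$ with $x$ bounded, nondegenerate and of mean in
$(0,1)$, and let the signal density be proportional to $e^{\theta s}$ on a
bounded interval. An informed majority adopts $+$ when $\theta$ exceeds the
median taste. Logistic QV adopts $+$ when $\theta$ exceeds the mean taste, in
every equilibrium and however short the interval.

\subsubsection{Aggregate uncertainty with affiliated values}

Next we let a single real type carry both taste and evidence, in the manner
of Milgrom and Weber \cite{MiW}.
\begin{itemize}
\item[(A1)] Types are real. The value $u(t,\theta)$ is strictly increasing in
$t$ and nondecreasing in $\theta$, and $\mu(0)<0<\mu(1)$.
\item[(A2)] $\ell(t,\theta)\ell(t',\theta')\ge\ell(t,\theta')\ell(t',\theta)$
whenever $t<t'$ and $\theta<\theta'$. The laws $F_\theta$ are distinct, and
$\ell(t,\theta)>0$ for $0<\theta<1$.
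\end{itemize}
A further condition, that the extreme states be unanimous, will exclude
landslides.
\begin{itemize}
\item[(U)] Values are private, $F_0$ is carried by $(-\infty,0]$, and $F_1$ is
carried by $[0,\infty)$.
\end{itemize}

\begin{theorem}\label{thm:aff}
Assume (M1)--(M3) and (A1)--(A2).
\begin{itemize}
\item[(i)] Every sequence of equilibria has a subsequence that either is a
landslide or has a cutoff $\hat\theta$ with $W(\hat\theta)=0$. There are
equilibria, one for each $N$, with no landslide subsequence.
\item[(ii)] Every sequence of equilibria with a cutoff satisfies
$\lim EI\le1/2$.
\item[(iii)] Under (U) there are no landslides. Hence $EI\le1/2+o(1)$,
uniformly over all equilibria.
\item[(iv)] For every $\epsilon>0$ there is an environment satisfying all of
these assumptions, including (U), in which for large $N$ every equilibrium
has $EI>1/2-\epsilon$ and selects the worse alternative with probability
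greater than $1-\epsilon$. In this environment sincere majority voting has
$EI=0$.
\end{itemize}
\end{theorem}

Majority rule has no guarantee like (iii), since it can override an intense
minority in almost every state. Part (iv) shows that QV can nevertheless be
much the worse of the two.

\subsubsection{Small amounts of aggregate uncertainty}

Finally, let values be private and confined to a bounded interval. Let
$F_\star$ be an atomless law on this interval, with positive mean, that gives
positive probability to negative values. This includes every distribution in
the positive-mean case of \cite{LW}. Suppose that with probability
$1-\epsilon_N$ the values are independent with law $F_\star$, and that with
probability $\epsilon_N$ they have some other joint law, the
\emph{contaminating law}. Each voter sees only her own value.

\begin{theorem}\label{thm:frag}
Assume (M3).
\begin{itemize}
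\item[(i)] If $N\epsilon_N\to0$, then $EI\to0$ for every sequence of
contaminating laws and every sequence of equilibria.
\item[(ii)] There is a contaminating law, a fixed mixture of i.i.d.\ laws, with
the following property. If $\epsilon_N\to0$ and
$N\epsilon_N/(\log N)^2\to\infty$, then there are equilibria along which
$EI\to1$.
\end{itemize}
\end{theorem}

Since $\epsilon_N$ may tend to zero as slowly as we please, a diagonal argument
shows that a small fixed $\epsilon$ also yields equilibria with $EI$ near $1$
for all large $N$. Part (ii) does not assert that every equilibrium is bad.
It is akin to Mandler's observation \cite{Mandler} that slight uncertainty
about signal quality can upset information aggregation in common-value
elections. Here values are private, and the contamination affects the result
of sincere majority voting with probability at most $\epsilon_N$.

\subsection{Proofs of the Main Results: Two Key Ideas}

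\textbf{Entropy.} In equilibrium the mean pivotality $E\psi(V)$ is at least of
order $1/N$. Conditioning on a close election therefore costs only
$O(\log N)$ in relative entropy. Given the state, the voters are independent,
so this cost is shared among them, and a typical voter is hardly affected by
the conditioning. Thus, given the state, nearly all voters agree about their
pivotality. This replaces the weak consensus and anti-concentration estimates
of \cite{LW}, and it needs no symmetry, purity or monotonicity. The entropy
inequality itself is classical (see Csisz\'ar \cite{Cs}); for related bounds on
the number of influential players, see \cite{AS}.

\medskip\noindent
\textbf{Spreading.} As in \cite{FP}, we follow the law of the state given a
close election. With common values this law concentrates at $\theta_0$. The
approximate votes of Section~\ref{ssec:rationale} then have mean zero in
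\emph{every} state, so they do not determine the winner. The winner is decided
by a correction whose size is governed by the spread of the law. We show that
if this correction were very small, the chance of a close election would vary
slowly with the state, and the law could not be so concentrated.

\subsection{Plan of the paper}

Sections~\ref{sec:basic} and \ref{sec:prop} describe the votes in an arbitrary
equilibrium. Section~\ref{sec:conc} passes to the limit. Theorem~\ref{thm:aff}
is proved in Section~\ref{sec:aff}, Theorem~\ref{thm:jury} in
Section~\ref{sec:jury}, and Theorem~\ref{thm:frag} in Section~\ref{sec:frag}.
The standard results that we use are stated in the appendices.

\subsection{Notation}

We write $P_\theta$, $E_\theta$ and $\var_\theta$ for probability, mean and
variance given the state, and $\delta_\theta$ for a point mass. The letters
$c,C$ denote positive constants that do not depend on $N$, on the state or on
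the equilibrium. Dependence on $N$ is usually suppressed, and $N$ is always
large. We put $\eta=\sqrt{(\log N)/N}$.

\section{Equilibria: Basic Properties}\label{sec:basic}

In Sections~\ref{sec:basic}--\ref{ssec:dich} we assume only (M1) and (M3). The
state space is $[0,1]$, possibly with one isolated point added, and the
environment may depend on $N$ provided that $L$ does not.

\subsection{An auxiliary game}

Let $\Lambda$ be a finitely supported nonnegative measure on $\Theta$, with
total mass bounded independently of $N$. Constants may depend on this bound.
In the \emph{$\Lambda$-game}, a voter of type $t$ who buys $v$ votes receives
the additional payoff
\[
 v\int u(t,\theta)\ell(t,\theta)\,\Lambda(d\theta).
\]
She thus acts as though the states charged by $\Lambda$ were more likely to
produce a close election. The original game is the case $\Lambda=0$.

\begin{proposition}\label{prop:exist}
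Fix $N$, a number $b>0$, finitely many states $\theta_j$, and bounded
measurable functions $\phi_j(t)$. There are numbers $\lambda_j\in[0,b]$ and an
equilibrium of the $\Lambda$-game, $\Lambda=\sum_j\lambda_j\delta_{\theta_j}$,
such that the quantities $R_j=\sum_iE[\phi_j(t_i)v_i]$ satisfy
\[
 R_j<0\ \Longrightarrow\ \lambda_j=0,\qquad
 R_j>0\ \Longrightarrow\ \lambda_j=b .
\]
\end{proposition}

The proof is in Appendix~\ref{app:exist}. In each application we will show
that $\Lambda=0$ for large $N$, and so obtain an exact equilibrium of the
original game.

\subsection{Necessary condition for an equilibrium}

Fix an equilibrium of a $\Lambda$-game. Put $h(\theta)=E_\theta\psi(V)$, and let
$h_i(\theta)$ be the value at $v=v_i$ of the function
$v\mapsto E_\theta\psi(v+\sum_{j\ne i}v_j)$. Then $h_i(\theta)$ is a function of
$(t_i,z_i)$, and is a version of $E_\theta[\psi(V)\mid t_i,z_i]$. Since $\psi$
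is bounded and continuous, we may differentiate a voter's expected payoff
under the integral. This gives, almost surely,
\begin{equation}\label{eq:foc}
 2v_i=\int u(t_i,\theta)\ell(t_i,\theta)
 \bigl[h_i(\theta)\,G(d\theta)+\Lambda(d\theta)\bigr].
\end{equation}
In particular $|v_i|\le C$, and with private values $v_it_i\ge0$ and $v_i=0$
when $t_i=0$. For every fixed $\theta$ and every bounded function $Y$ of
$(t_i,z_i)$,
\begin{equation}\label{eq:change}
 E_\theta Y=E[\ell(t_i,\theta)Y].
\end{equation}
So \eqref{eq:foc} also holds almost surely in each state.

\subsection{An \emph{a priori} bound}

By (M3), $\psi$ is bounded below on each of the compact intervals
$\{|\Psi|\le1-\epsilon\}$. Hence there is a constant $c_0>0$ such that for
arbitrary random variables $X$ and $X_N$,
\begin{align}
 E|X|\le c_0\ &\Longrightarrow\ E\psi(X)\ge c_0,\label{eq:small}\\
 E\psi(X_N)\to0\ &\Longrightarrow\ |\Psi(X_N)|\to1\text{ in probability}.
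 \label{eq:decisive}
\end{align}
Define the \emph{mean pivotality} $p=\int h\,dG+\Lambda(\Theta)$. By
\eqref{eq:foc} and \eqref{eq:change}, $E|2v_i|\le Lp$, so $E|V|\le LNp/2$. Since
$p\ge E\psi(V)$, it follows from \eqref{eq:small} that
\begin{equation}\label{eq:p}
 c/N\le p\le C .
\end{equation}

\section{Approximate Proportionality}\label{sec:prop}

Define the \emph{pivotal law} $\pi$, a probability measure on $\Theta$, by
\[
 \pi(d\theta)=\frac{h(\theta)G(d\theta)+\Lambda(d\theta)}{p},
\]
and put
\begin{equation}\label{eq:wm}
 w(t)=\int u(t,\theta)\ell(t,\theta)\,\pi(d\theta),\qquad
 m(\theta)=\int w\,dF_\theta,\qquad a(\theta)=E_\theta V .
\end{equation}
We will show that $v_i$ is close to $pw(t_i)/2$.

\subsection{An entropy estimate}

Let $\chi(y)=y^2/(1+|y|)$. This function is even and convex, with $\chi(0)=0$
and $\chi(ky)\le k^2\chi(y)$ for $k\ge1$. Moreover $y^2\le2\chi(y)$ when
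$|y|\le1$, and $|y|\le2\chi(y)$ when $|y|>1$. Splitting according to these two
cases and using the Cauchy--Schwarz inequality, we see that independent random
variables $y_1,\dots,y_N$ with $\sum_iE\chi(y_i)\le D$ satisfy
\begin{equation}\label{eq:chi}
 \sum_iE|y_i|\le\sqrt{2ND}+2D,\qquad
 E\Bigl|\sum_i(y_i-Ey_i)\Bigr|\le\sqrt{2D}+4D .
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $Y_1,\dots,Y_N$ be independent, and let $X\in[0,M]$ be a function of them
with mean $h>0$. If $q_i=E[X\mid Y_i]/h$, then
$\sum_iE\chi(q_i-1)\le2\log(M/h)$.
\end{lemma}

\begin{proof}
Let $Q$ be the probability measure with density $X/h$. By Jensen's inequality
and independence,
\[
 \sum_iE[q_i\log q_i]-E_Q\log\frac Xh
 =E_Q\log\frac{\prod_iq_i}{X/h}\le\log E\prod_iq_i=0 .
\]
Hence $\sum_iE[q_i\log q_i]\le\log(M/h)$. Taylor's theorem gives
\[
 q\log q-q+1\ge\frac{(q-1)^2}{2\max(1,q)}\ge\frac12\chi(q-1)
 \qquad(q\ge0),
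\]
and the lemma follows because $Eq_i=1$.
\end{proof}

\subsection{The approximate proportionality rule}

\begin{proposition}\label{prop:prop}
In any equilibrium of a $\Lambda$-game, write $2v_i/p=w(t_i)+e_i$. Then
\[
 \sum_iE_\theta\chi(e_i)\le C\log N\qquad\text{for every }\theta\in\Theta .
\]
\end{proposition}

\begin{proof}
Let $\pi^0(d\theta)=h(\theta)G(d\theta)/p$, a measure of mass at most $1$. Put
$q_i(\theta)=h_i(\theta)/h(\theta)$ where $h(\theta)>0$. States with
$h(\theta)=0$ contribute nothing to the $G$-integral in \eqref{eq:foc}, since
there $E[\ell(t_i,\theta)h_i(\theta)]=0$. Thus
\[
 e_i=\int u(t_i,\theta)\ell(t_i,\theta)(q_i(\theta)-1)\,\pi^0(d\theta).
\]
Since $\chi$ is convex, $\chi(0)=0$ and $\ell\le L$,
\[
 \chi(e_i/L^2)\le\int\frac{\ell(t_i,\theta)}{L}\,\chi(q_i(\theta)-1)\,
 \pi^0(d\theta).
\]
Take expectations, use \eqref{eq:change}, and apply Lemma~\ref{lem:entropy}
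under $P_\theta$ with $X=\psi(V)$ and $Y_i=(t_i,z_i)$. The result is
\[
 \sum_iE\chi(e_i)\le C\int\frac hp\log\frac Mh\,dG
 \le C\Bigl(\max\Bigl(0,\log\frac Mp\Bigr)+1\Bigr)\le C\log N .
\]
The second inequality uses $(h/p)\log(p/h)\le1$, and the third uses
\eqref{eq:p}. Finally, $E_\theta\chi(e_i)\le LE\chi(e_i)$ by \eqref{eq:change}.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:cons}
Uniformly in $\theta$ and in the equilibrium:
\begin{itemize}
\item[(a)] $\sum_iE_\theta|e_i|\le CN\eta$;
\item[(b)] the function $a-pNm/2$ is bounded by $CpN\eta$, and is
$CpN\eta$-Lipschitz on $[0,1]$;
\item[(c)] $E_\theta\bigl|V-a(\theta)-\frac p2\sum_i(w(t_i)-m(\theta))\bigr|
\le Cp\log N$;
\item[(d)] $\var_\theta V\le C(p^2N+p\log N)$.
\end{itemize}
\end{corollary}

\begin{proof}
The $e_i$ are independent under $P_\theta$, so (a) and (c) follow from
\eqref{eq:chi}. By \eqref{eq:change},
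$a(\theta)-pNm(\theta)/2=\frac p2\sum_iE[\ell(t_i,\theta)e_i]$. Integrating (a)
over $\theta$ gives $\sum_iE|e_i|\le CN\eta$, so (b) follows from (M1). Since
$v_i$, $w$ and $p$ are bounded, $1+|e_i|\le C/p$, and therefore
$e_i^2\le C\chi(e_i)/p$. Now (d) follows from
$\var_\theta V\le\sum_iE_\theta v_i^2$.
\end{proof}

\section{Concentration of the Pivotal Law}\label{sec:conc}

\subsection{Contested and uncontested sequences}\label{ssec:dich}

Consider equilibria of $\Lambda_N$-games along a sequence $N\to\infty$. Given
numbers $\omega=\omega_N$, put $\Gamma=pN\omega/2$. We call the sequence
\emph{regular at scale $\omega$} if
\begin{itemize}
\item $N^{-0.45}\le\omega\le C$;
\item $m/\omega$ is $C$-Lipschitz on $[0,1]$ and converges uniformly on $\Theta$
to a function $m_\infty$;
\item $\pi$ converges weakly to a probability measure $\pi_\infty$; and
\item $\Gamma/\log N$ has a limit in $[0,\infty]$.
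\end{itemize}
It is \emph{contested} if the last limit is infinite, and \emph{uncontested}
otherwise. By (M1) and compactness, every sequence has a subsequence that is
regular at scale $1$. For any regular sequence $\eta/\omega\to0$, so
Corollary~\ref{cor:cons}(b) gives
\begin{equation}\label{eq:a}
 a/\Gamma\to m_\infty\text{ uniformly},\qquad
 a\text{ is }C\Gamma\text{-Lipschitz on }[0,1].
\end{equation}

\begin{lemma}\label{lem:dich}
Consider a regular sequence. Suppose that on $[0,1]$ the prior has a density
at least $g_N$, where $g_NN\omega/(\log N)^2\to\infty$.
\begin{itemize}
\item[(a)] If the sequence is contested, then
$\Psi(V)\to\sgn m_\infty(\theta)$ in $P_\theta$-probability whenever
$m_\infty(\theta)\ne0$. Moreover $h/p\to0$ uniformly on
$\{|m_\infty|\ge\epsilon\}$, for every $\epsilon>0$.
\item[(b)] If it is uncontested, then $p=o(N^{-1/2})$,
$\sup_\theta\var_\theta V\to0$, and for large $N$ the function $a$ has no zero in
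$[0,1]$. If also $\Theta=[0,1]$, then some subsequence is a landslide.
\end{itemize}
\end{lemma}

The hypothesis on the prior always holds under (M2).

\begin{proof}
(a) If $|m_\infty(\theta)|\ge\epsilon$, then by \eqref{eq:a} the mean
$a(\theta)$ has the sign of $m_\infty(\theta)$, and
$|a(\theta)|\ge\epsilon\Gamma/2$. Bernstein's inequality and
Corollary~\ref{cor:cons}(d) give, with constants depending on $\epsilon$,
\[
 P_\theta\{|V-a(\theta)|\ge\epsilon\Gamma/4\}
 \le2\exp\Bigl(-\frac{c\Gamma^2}{p^2N+p\log N+\Gamma}\Bigr)
 \le2\exp\bigl(-c\min(N^{0.1},\Gamma)\bigr).
\]
Here we used $\Gamma^2/(p^2N)=N\omega^2/4$ and $p\log N\le C\Gamma$. This proves
the first assertion. Off the exceptional event,
$\psi(V)\le Me^{-\epsilon\Gamma/(4M)}$. Since $\Gamma/\log N\to\infty$, we get
$h(\theta)=o(N^{-2})$ uniformly, and \eqref{eq:p} gives the second assertion.

(b) Now $p\le C(\log N)/(N\omega)=o(N^{-1/2})$, so the variances tend to zero by
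Corollary~\ref{cor:cons}(d). By \eqref{eq:a}, $a$ is $C\log N$-Lipschitz. If it
had a zero in $[0,1]$, then $E_\theta|V|\le c_0$ on an interval of length
$c/\log N$. By \eqref{eq:small} we would have $p\ge cg_N/\log N$, which
contradicts the upper bound on $p$.

If $\Theta=[0,1]$, pass to a subsequence on which $a$ has a fixed sign, say
positive. Then $P\{V<-\epsilon\}\to0$ for every $\epsilon>0$, while
$|\Psi(V)|\to1$ in probability by \eqref{eq:decisive}. Hence $\Psi(V)\to1$ in
probability.
\end{proof}

\subsection{A criterion for cutoffs}

Assume (M2). Call a sequence of equilibria of $\Lambda_N$-games
\emph{admissible} if $\Lambda_N=\lambda_0\delta_0+\lambda_1\delta_1$ with
$\lambda_0,\lambda_1\in[0,1]$, where $\lambda_0=0$ whenever $a(0)<0$ and
$\lambda_1=0$ whenever $a(1)>0$. Every sequence of equilibria of the original
game is admissible.

\begin{lemma}\label{lem:support}
For a contested admissible sequence, every $\theta$ in the support of
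$\pi_\infty$ satisfies
\begin{equation}\label{eq:support}
 m_\infty(\theta)\ge0\ \text{ if }\theta<1,\qquad
 m_\infty(\theta)\le0\ \text{ if }\theta>0 .
\end{equation}
Consequently, if $m_\infty/k$ is strictly increasing on the support for some
positive function $k$, then $\pi_\infty$ is a point mass.
\end{lemma}

\begin{proof}
Suppose that $\theta<1$ and $m_\infty(\theta)<0$. Choose a relatively open
neighborhood $O$ of $\theta$, not containing $1$, on which
$m_\infty\le-\epsilon<0$. By \eqref{eq:a} and admissibility, $\Lambda_N(O)=0$ for
large $N$. Lemma~\ref{lem:dich}(a) then gives $\pi(O)\to0$, so
$\pi_\infty(O)=0$. The other inequality is symmetric. Finally, two support
points $\theta<\theta'$ would satisfy
$m_\infty(\theta)\ge0\ge m_\infty(\theta')$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $\mathcal Z\subset(0,1)$. Suppose that every admissible sequence has a
regular subsequence that is either uncontested, or contested with
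\begin{equation}\label{eq:sign}
 \sgn m_\infty(\theta)=\sgn(\theta-\hat\theta)\quad\text{on }[0,1],
 \qquad\text{for some }\hat\theta\in\mathcal Z .
\end{equation}
Then every sequence of equilibria has a subsequence that is a landslide or has
a cutoff in $\mathcal Z$. Moreover there are equilibria, one for each $N$, with
no landslide subsequence.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:dich} and dominated
convergence. For the second, apply Proposition~\ref{prop:exist} with $b=1$, the
states $0$ and $1$, and the functions $\ell(\cdot,0)$ and $-\ell(\cdot,1)$. Then
$R_0=a(0)$ and $R_1=-a(1)$, so we obtain an admissible sequence.

No subsequence is uncontested. Otherwise $p\to0$, which forces
$\lambda_0,\lambda_1<1$ and hence $a(0)\le0\le a(1)$, contrary to
Lemma~\ref{lem:dich}(b). So every subsequence has a contested subsequence
satisfying \eqref{eq:sign}. Along it there is a cutoff, and eventually
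$a(0)<0<a(1)$, so that $\Lambda_N=0$. It follows that $\Lambda_N=0$ for all large
$N$, and that no subsequence is a landslide. For the remaining $N$ take any
equilibrium.
\end{proof}

\section{Affiliated Values: Proof of Theorem \ref{thm:aff}}\label{sec:aff}

\subsection{Identification of the cutoff}

We use the standard fact that probability laws ordered by likelihood ratio
are stochastically ordered.

\begin{proof}[Proof of assertion (i)]
We verify the hypothesis of Lemma~\ref{lem:crit}, with scale $1$ and
$\mathcal Z=\{\theta\in(0,1):W(\theta)=0\}$. Take a contested admissible
sequence. Then $m_\infty(\theta)=\int w_\infty\,dF_\theta$, where $w_\infty$ is
given by \eqref{eq:wm} with $\pi_\infty$ in place of $\pi$. Put
\[
 r(t)=\int\ell(t,\theta)\,\pi_\infty(d\theta),\qquad
 k(\theta)=\int r\,dF_\theta,\qquad
 S=\{\theta:F_\theta\{r>0\}=1\}.
\]
Since $\ell$ is continuous in $\theta$, the set $S$ contains the support of
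$\pi_\infty$.

On $\{r>0\}$, the ratio $w_\infty(t)/r(t)$ is the mean of $u(t,\cdot)$ under the
law $\ell(t,\theta)\pi_\infty(d\theta)/r(t)$. By (A2) these laws increase
stochastically with $t$. So by (A1) the ratio is strictly increasing. For
$\theta\in S$, the number $m_\infty(\theta)/k(\theta)$ is the mean of this ratio
under the law $r(t)F_\theta(dt)/k(\theta)$. By (A2) these laws are distinct and
increase stochastically with $\theta\in S$. Hence $m_\infty/k$ is strictly
increasing on $S$. Lemma~\ref{lem:support} now gives
$\pi_\infty=\delta_{\hat\theta}$ for some $\hat\theta$, and therefore
$m_\infty(\hat\theta)=W(\hat\theta)$.

Setting $\theta=0$ in (A2) and integrating over $\theta'$ shows that
$\ell(\cdot,0)$ is nonincreasing. An increasing and a nonincreasing function of
$t$ have nonpositive covariance, so
\[
 W(0)=\int u(t,0)\ell(t,0)\,F_0(dt)\le\mu(0)\int\ell(t,0)\,F_0(dt)<0 .
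\]
Likewise $W(1)>0$. By \eqref{eq:support}, $\hat\theta$ is therefore interior and
$W(\hat\theta)=0$. Then $r=\ell(\cdot,\hat\theta)$ is positive, $S=[0,1]$, and
\eqref{eq:sign} holds.
\end{proof}

\subsection{Comparison with a coin toss}

\begin{proof}[Proof of assertions (ii) and (iii)]
By (i), any cutoff $\hat\theta$ satisfies $W(\hat\theta)=0$. Write
$\hat u=u(\cdot,\hat\theta)$ and $\hat\ell=\ell(\cdot,\hat\theta)$, and let
\[
 \alpha_+(t)=\int_{\hat\theta}^1\ell(t,\theta)\,G(d\theta),\qquad
 \alpha_-(t)=\int_0^{\hat\theta}\ell(t,\theta)\,G(d\theta).
\]
By (A2), $\alpha_+/\hat\ell$ is nondecreasing and $\alpha_-/\hat\ell$ is
nonincreasing. Since $\alpha_++\alpha_-=1$,
\[
 \alpha_+-\alpha_-=\alpha_+^2-\alpha_-^2=\hat\ell^{\,2}\Delta,
 \qquad\text{where }
 \Delta=(\alpha_+/\hat\ell)^2-(\alpha_-/\hat\ell)^2
\]
is nondecreasing. The function $\hat u$ is strictly increasing, and it takes
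both signs, because $W(\hat\theta)=0$ and $F$ is not a point mass. So there is a
number $d$ with $\hat u\,(\Delta-d)\ge0$ everywhere. Using first the
monotonicity of $u$ in $\theta$, and then $W(\hat\theta)=0$, we obtain
\[
 \int\mu(\theta)\sgn(\theta-\hat\theta)\,G(d\theta)
 \ge\int\hat u\,(\alpha_+-\alpha_-)\,dF
 =\int\hat u\,\hat\ell^{\,2}(\Delta-d)\,dF\ge0 .
\]
With \eqref{eq:EI}, this proves (ii).

Under (U), equation \eqref{eq:foc} gives $a(0)\le0\le a(1)$. By
Lemma~\ref{lem:dich}(b) every regular sequence is then contested. So every
sequence of equilibria has a subsequence with a cutoff, and (iii) follows.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of assertion (iv)]
Let values be private and equal to $\pm1$, with $F_\theta\{1\}=\theta$. Sincere
majority voting then follows the sign of $U$. For any prior satisfying (M2),
assumptions (M1), (A1), (A2) and (U) hold. If $\bar\theta$ is the prior mean,
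then
\[
 \mu(\theta)=2\theta-1,\qquad
 W(\theta)=\frac{\theta^2}{\bar\theta}-\frac{(1-\theta)^2}{1-\bar\theta}.
\]
With $\bar\mu=2\bar\theta-1$, the unique zero $\hat\theta$ of $W$ in $[0,1]$ is
given by
\begin{equation}\label{eq:half}
 \mu(\hat\theta)=\frac{\bar\mu}{1+\sqrt{1-\bar\mu^2}} .
\end{equation}
By (i) and (iii), every sequence of equilibria has this cutoff.

Assume $\epsilon<1$, and put $q=\epsilon/2$ and $y=q/(1+q)$. Consider first the
two-point prior under which $\mu(\theta)=1$ with probability $q$, and
$\mu(\theta)=y$ otherwise. It has $\bar\mu=2y$, so \eqref{eq:half} gives
$y<\mu(\hat\theta)<1$. The event $\{0<\mu(\theta)<\mu(\hat\theta)\}$, on which
the cutoff rule chooses wrongly, therefore has probability $1-q$. The right
side of \eqref{eq:EI} equals $(1-q)y/\bar\mu=(1-q)/2$. Neither $1/2$ nor
$\hat\theta$ is an atom of this prior, so both quantities are continuous at it
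under weak convergence. Any sufficiently close prior satisfying (M2) has the
required properties.
\end{proof}

\section{Common Values: Proof of Theorem \ref{thm:jury}}\label{sec:jury}

Assume (C1)--(C3), and consider an admissible sequence. Define
\[
 \tau=\int\mu(\theta)(\theta-\theta_0)\,\pi(d\theta),\qquad
 \omega=\Bigl|\int\mu\,d\pi\Bigr|+\tau .
\]
By (C3), the integrand in $\tau$ is nonnegative, and
\begin{equation}\label{eq:tau}
 C\ge\omega\ge\tau\ge c\int(\theta-\theta_0)^2\,\pi(d\theta)>0 .
\end{equation}
Averaging $w(x,s)$ over the taste $x$ gives
\[
 \bar w(s)=\int\mu(\theta)\ell(s,\theta)\,\pi(d\theta),\qquad
 m(\theta)=E_\theta\bar w(s).
\]
By (M1),
\begin{equation}\label{eq:wbar}
 \Bigl|\bar w(s)-\ell(s,\theta_0)\int\mu\,d\pi\Bigr|\le L\tau .
\end{equation}
Thus $|\bar w|\le L\omega$, and $m/\omega$ is bounded by $L$ and is
$L^2$-Lipschitz.

\subsection{Spreading of the pivotal law}

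\begin{lemma}\label{lem:spread}
For all large $N$ we have $\omega\ge N^{-0.45}$. Hence every admissible
sequence has a subsequence that is regular at scale $\omega$.
\end{lemma}

\begin{proof}
Suppose that $\omega<N^{-0.45}$ along a subsequence. By
Corollary~\ref{cor:cons}(b), $a$ is bounded by $CpN^{0.55}$ and is
$CpN^{0.55}$-Lipschitz. By Corollary~\ref{cor:cons}(c),
$E_\theta|V-a(\theta)|\le Cp\sqrt N$. So $E|V|\le CpN^{0.55}$, and
\eqref{eq:small} gives
\begin{equation}\label{eq:p55}
 p\ge cN^{-0.55}.
\end{equation}

By \eqref{eq:tau} and Chebyshev's inequality, the interval
$|\theta-\theta_0|\le N^{-0.2}$ has $\pi$-measure tending to $1$. It is not
charged by $\Lambda_N$, and $G$ has a bounded density. It therefore contains a
state $\theta_1$ with
\begin{equation}\label{eq:peak}
 h(\theta_1)\ge cpN^{0.2}.
\end{equation}
We will show that a bound of this form holds on a much longer interval.

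Since $\pi\to\delta_{\theta_0}$, the function $w(x,s)$ converges uniformly to
$u(x,\theta_0)\ell(s,\theta_0)$. In every state this limit has mean zero and
second moment at least $L^{-2}E[u(x,\theta_0)^2]>0$. So the standard deviation
$\sigma(\theta)$ of $w(t_1)$ under $P_\theta$ is bounded below. By (M1) it is
then $C$-Lipschitz. With $Z$ standard normal, put
\[
 \tilde h(\theta)=E\psi\bigl(a(\theta)+\tfrac12p\sqrt N\,\sigma(\theta)Z\bigr).
\]
Replacing $V$ by $a(\theta)+\frac p2\sum_i(w(t_i)-m(\theta))$ changes
$E_\theta\psi(V)$ by at most $Cp\log N$, by Corollary~\ref{cor:cons}(c). By the
Berry--Esseen theorem, the distribution function of the new variable is within
$CN^{-1/2}$ of the corresponding normal one. Integrating by parts, and using
$\int|\psi'|<\infty$ and \eqref{eq:p55}, we find
\begin{equation}\label{eq:gauss}
 |h(\theta)-\tilde h(\theta)|\le C(p\log N+N^{-1/2})\le CpN^{0.05}.
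\end{equation}

Now let $|\theta-\theta_1|\le N^{-0.1}$, and compare the normal laws that define
$\tilde h(\theta)$ and $\tilde h(\theta_1)$. Their means differ by at most
$CpN^{0.45}$, which is $O(N^{-0.05})$ standard deviations. Their standard
deviations have ratio $1+O(N^{-0.1})$. So the ratio of their densities tends to
$1$, uniformly within $\log N$ standard deviations of $a(\theta_1)$. Under the
law at $\theta_1$, the remaining points have probability $o(1/N)$. Thus
\[
 \tilde h(\theta)\ge\tfrac12\tilde h(\theta_1)-o(p).
\]
With \eqref{eq:peak} and \eqref{eq:gauss}, this gives $h(\theta)\ge cpN^{0.2}$ on
an interval of length $2N^{-0.1}$. Hence $p\ge\int h\,dG\ge cpN^{0.1}$, which is
impossible for large $N$.
\end{proof}

\subsection{Identification of the cutoff}

Let $k(\theta)=E_\theta\ell(s,\theta_0)$, so that $1/L\le k\le L$.

\begin{lemma}\label{lem:slope}
On $[0,1]$ we have $(m/k)'\ge c\tau$.
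\end{lemma}

\begin{proof}
Let $\zeta=\partial_\theta\log\ell$, which is bounded by $L^2$. For $s<s'$ put
$d(s,s')=\min_\theta[\zeta(s',\theta)-\zeta(s,\theta)]$. This is positive by
(C2). The ratio $r(s,\theta)=\ell(s,\theta)/\ell(s,\theta_0)$ is at least
$L^{-2}$, and its logarithm is the integral of $\zeta(s,\cdot)$ from $\theta_0$
to $\theta$. So $r(s',\theta)-r(s,\theta)$ has the sign of $\theta-\theta_0$, and
has absolute value at least $L^{-2}d(s,s')|\theta-\theta_0|$. Multiplying by
$\mu(\theta)$ and integrating against $\pi$, we see that
$\varphi(s)=\bar w(s)/\ell(s,\theta_0)$ satisfies
\[
 \varphi(s')-\varphi(s)\ge L^{-2}d(s,s')\,\tau .
\]
Write $F$ also for the law of the signal. Then $m(\theta)/k(\theta)$ is the mean
of $\varphi$ under the law $H_\theta$ with $F$-density
$\ell(s,\theta_0)\ell(s,\theta)/k(\theta)\ge L^{-3}$. Its derivative is the
$H_\theta$-covariance of $\varphi$ and $\zeta(\cdot,\theta)$, namely
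\[
 \iint_{s<s'}[\varphi(s')-\varphi(s)]\,[\zeta(s',\theta)-\zeta(s,\theta)]\,
 H_\theta(ds)H_\theta(ds').
\]
This is at least $L^{-8}\tau\iint_{s<s'}d(s,s')^2F(ds)F(ds')$. The last integral
is a positive constant, because the signal is not almost surely constant.
\end{proof}

\begin{proof}[Proof of assertions (i) and (ii)]
We apply Lemma~\ref{lem:crit} with scale $\omega$ and
$\mathcal Z=\{\theta_0\}$. By Lemma~\ref{lem:spread}, it is enough to prove
\eqref{eq:sign} for a contested admissible sequence.

Suppose that $\tau/\omega\to0$ along a subsequence. Then
$\pi_\infty=\delta_{\theta_0}$ by \eqref{eq:tau}, and $m_\infty=\pm k$ by
\eqref{eq:wbar}. This contradicts \eqref{eq:support}. So $\tau/\omega$ is bounded
below, and by Lemma~\ref{lem:slope} the function $m_\infty/k$ is strictly
increasing. Lemma~\ref{lem:support} gives $\pi_\infty=\delta_{\hat\theta}$ for
some $\hat\theta$.

If $\hat\theta\ne\theta_0$, then $\omega$ has a positive limit, and
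$m_\infty(\hat\theta)$ is a positive multiple of $\mu(\hat\theta)$. It is thus
positive if $\hat\theta>\theta_0$ and negative if $\hat\theta<\theta_0$. Both
cases contradict \eqref{eq:support}. Hence $\hat\theta=\theta_0$ and
$m_\infty(\theta_0)=0$, which proves \eqref{eq:sign}.

By Lemma~\ref{lem:crit}, if a sequence of equilibria has no landslide
subsequence, then each of its subsequences has a further subsequence with
cutoff $\theta_0$. So the whole sequence has that cutoff, and $EI\to0$ by
\eqref{eq:EI}. This proves (ii). The same lemma supplies such a sequence, which
proves (i).
\end{proof}

\subsection{Exclusion of landslides}

\begin{proof}[Proof of assertion (iii)]
Let $\Psi(v)=\tanh(\gamma v/2)$, so that
$ce^{-\gamma|v|}\le\psi(v)\le Ce^{-\gamma|v|}$. We have shown that $EI\to0$ along
every contested sequence. It therefore suffices to rule out a sequence of
equilibria, with $\Lambda_N=0$, that is regular at scale $\omega$ and
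uncontested. By Lemma~\ref{lem:dich}(b) we may assume that $a$ has a fixed sign.
Suppose first that $a>0$.

\emph{Step 1: the pivotal law concentrates where the margin is least.} The
votes are bounded and $\var_\theta V\to0$, so \eqref{eq:mgf} in
Appendix~\ref{app:ineq} gives $E_\theta e^{-\gamma(V-a(\theta))}\le2$. Also
$P_\theta\{|V-a(\theta)|\le1\}\ge1/2$. Therefore
\[
 ce^{-\gamma a(\theta)}\le h(\theta)\le Ce^{-\gamma a(\theta)} .
\]
Let $a_*=\min a$. Since $a$ is $C\log N$-Lipschitz,
$p\ge ce^{-\gamma a_*}/\log N$. But $p=o(N^{-1/2})$, so $a_*\ge c\log N$. By
\eqref{eq:a} and $\Gamma=O(\log N)$, it follows that $\Gamma\ge c\log N$ and
$\min m_\infty>0$. Furthermore $\pi$ has density at most
\[
 C(\log N)\,e^{-\gamma(a(\theta)-a_*)} .
\]
In particular the density is at most $C\log N$, so \eqref{eq:tau} gives
$\omega\ge c(\log N)^{-2}$. Let $A$ be the set on which $m_\infty$ attains its
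minimum, and let $O$ be any open neighborhood of $A$. Outside $O$ we have
$a-a_*\ge c_O\log N$ for some $c_O>0$, by \eqref{eq:a}. Hence
\begin{equation}\label{eq:outside}
 \pi(O^c)/\omega\longrightarrow0 .
\end{equation}

\emph{Step 2: the mean vote ceases to depend on the signal.} Put
\[
 \nu(d\theta)=\mu(\theta)\pi(d\theta)/\omega,\qquad
 y(s)=\bar w(s)/\omega,\qquad n(\theta)=m(\theta)/\omega=E_\theta y .
\]
For every bounded statistic $\xi(s)$, Fubini's theorem gives
\begin{equation}\label{eq:dual}
 E[\xi y]=\int E_\theta\xi\;\nu(d\theta).
\end{equation}
Taking $\xi=1$ and $\xi=y$ yields $Ey=\nu[0,1]$ and $Ey^2=\int n\,d\nu$. Also
$Ey=\int n\,dG\ge n_*>0$, where $n_*=\min n$. Thus
\begin{equation}\label{eq:var}
 \var y\le Ey^2-n_*Ey=\int(n-n_*)\,d\nu .
\end{equation}
We claim that the right side tends to zero.

If $\theta_0\notin A$, then $\omega$ is bounded below, by \eqref{eq:tau} and
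\eqref{eq:outside}. So $|\nu|\le C\pi$. The claim follows from
\eqref{eq:outside}, since $n-n_*$ converges uniformly to a continuous function
that vanishes on $A$.

If $\theta_0\in A$, write
\[
 \int(n-n_*)\,d\nu=(n(\theta_0)-n_*)\,\nu[0,1]
 +\int\frac{n(\theta)-n(\theta_0)}{\theta-\theta_0}\,
 (\theta-\theta_0)\,\nu(d\theta).
\]
The first term tends to zero, because $|\nu[0,1]|\le1$. The derivatives
$n'(\theta)=E[y(s)\,\partial_\theta\ell(s,\theta)]$ are bounded and
equicontinuous, since $|y|\le L$ and
$\theta\mapsto\partial_\theta\ell(\cdot,\theta)$ is continuous in $L^1(F)$. So
$n\to m_\infty$ in $C^1[0,1]$, and the difference quotient converges uniformly to
that of $m_\infty$. The latter is continuous and vanishes on $A$; at $\theta_0$
itself it vanishes because $\theta_0$ is an interior minimum. The measure
$(\theta-\theta_0)\nu(d\theta)$ is nonnegative and has mass $\tau/\omega\le1$. By
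\eqref{eq:outside}, its mass outside any neighborhood of $A$ tends to zero. So
the second term also tends to zero, and the claim is proved.

\emph{Step 3: richness gives a contradiction.} By Step 2, $y$ converges in
$L^2(F)$ to the positive constant $\int m_\infty\,dG$. Since $E\xi_-<0$, we get
$E[\xi_-y]<0$ for large $N$. But $\mu(\theta)E_\theta\xi_-\ge0$ for all $\theta$,
so \eqref{eq:dual} gives $E[\xi_-y]\ge0$.

If $a<0$, apply Steps 1 and 2 to $-V$, $-a$, $-m$, $-y$ and $-\nu$. Only the
total variation of $(\theta-\theta_0)\nu$ was needed, so the argument is
unchanged. Now $y$ converges to a negative constant, and the statistic $\xi_+$
gives the contradiction.
\end{proof}

\section{Contaminated Priors: Proof of Theorem \ref{thm:frag}}\label{sec:frag}

Let $\star$ denote the state in which the values are independent with law
$F_\star$, and let $\mu_\star>0$ be the mean of $F_\star$. Since
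$\epsilon_N\to0$, we have $U/N\to\mu_\star$ in $L^1$. So $EI\to0$ if
$\Psi(V)\to1$ in $P_\star$-probability, and $EI\to1$ if $\Psi(V)\to-1$ in
$P_\star$-probability.

\subsection{Below the threshold}

\begin{proof}[Proof of assertion (i)]
Let $h=E_\star\psi(V)$ and $h_i=E_\star[\psi(V)\mid t_i,z_i]$. Let $r_i$ be voter
$i$'s posterior probability that the state is not $\star$. Then
$E_\star r_i\le Er_i/(1-\epsilon_N)\le2\epsilon_N$. The first-order condition
$2v_i=t_iE[\psi(V)\mid t_i,z_i]$ gives $|2v_i-t_ih_i|\le Cr_i$, so
\[
 E_\star\Bigl|2V-\sum_it_ih_i\Bigr|\le CN\epsilon_N\longrightarrow0 .
\]
Thus $E_\star|V|\le CNh+o(1)$, and \eqref{eq:small} gives $h\ge c/N$. By
Lemma~\ref{lem:entropy} and \eqref{eq:chi},
$\sum_iE_\star|h_i-h|\le ChN\eta$. The law of large numbers now shows that
\[
 2V/(Nh)\longrightarrow\mu_\star\quad\text{in $P_\star$-probability}.
\]
If $h$ were bounded below along a subsequence, this would give $V\to\infty$,
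and hence $h\to0$. So $h\to0$. By \eqref{eq:decisive}, and because
$P_\star\{V>0\}\to1$, we conclude that $\Psi(V)\to1$.
\end{proof}

\subsection{Above the threshold}

In the contaminating states, only one faction of the supporters of $+$ is
present. The other supporters know that they are not in such a state. They
regard the election as settled and buy almost no votes, while the faction and
the opponents both go on voting.

\begin{proof}[Proof of assertion (ii)]
Let $I_-=(-\infty,0)$. Since $F_\star$ is atomless, there is a Borel set
$I_+\subset(0,\infty)$ with
$0<\int_{I_+}t\,dF_\star<\int_{I_-}|t|\,dF_\star$. Let
$\beta_\pm=F_\star(I_\pm)$, and let $u_\pm$ be the conditional mean of $|t|$ on
$I_\pm$. Then $\beta_+u_+<\beta_-u_-$. Take $\Theta=[0,1]\cup\{\star\}$, give
$[0,1]$ the constant prior density $\epsilon_N$, and put
\[
 F_\theta=\theta F_\star(\cdot\mid I_+)+(1-\theta)F_\star(\cdot\mid I_-),
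 \qquad 0\le\theta\le1 .
\]
The density $dF/dF_\star$ tends to $1$ uniformly. So (M1) holds with a fixed $L$,
and $\ell$ converges uniformly to the function
\[
 \ell_\infty(t,\star)=1,\qquad
 \ell_\infty(t,\theta)=\frac{\theta}{\beta_+}\mathbf 1_{I_+}(t)
 +\frac{1-\theta}{\beta_-}\mathbf 1_{I_-}(t).
\]
The hypothesis of Lemma~\ref{lem:dich} holds with $\omega=1$ and
$g_N=\epsilon_N$.

For $\theta,\theta'\in[0,1]$ let
\[
 K(\theta,\theta')=\int t\,\ell_\infty(t,\theta')\,F_\theta(dt)
 =\theta\theta'\frac{u_+}{\beta_+}-(1-\theta)(1-\theta')\frac{u_-}{\beta_-}.
\]
This is affine and strictly increasing in each variable. Let
$\hat\theta\in(0,1)$ solve $K(\hat\theta,\hat\theta)=0$. Then
\[
 \frac{\hat\theta u_+}{(1-\hat\theta)u_-}
 =\sqrt{\frac{\beta_+u_+}{\beta_-u_-}}<\rho
\]
for some $\rho<1$. Put $\phi(t)=1$ for $t\ge0$ and $\phi(t)=\rho$ for $t<0$. For
a probability measure $\pi'$ on $\Theta$, define
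\[
 \mathcal R(\pi')=\iint\phi(t)\,t\,\ell_\infty(t,\theta)\,
 F_\star(dt)\,\pi'(d\theta).
\]
Then $\mathcal R(\delta_{\hat\theta})=\hat\theta u_+-\rho(1-\hat\theta)u_-<0$. Fix
$b$ so large that $\mathcal R(\pi')<0$ whenever
$\pi'\{\hat\theta\}\ge b/(b+M)$.

Apply Proposition~\ref{prop:exist} with this $b$, the single state $\hat\theta$,
and the function $\phi(t)\ell(t,\star)$. We obtain
$\Lambda_N=\lambda\delta_{\hat\theta}$ and $R=\sum_iE_\star[\phi(t_i)v_i]$.
Consider any subsequence that is regular at scale $1$. Along it $w$ converges
uniformly to $w_\infty(t)=t\int\ell_\infty(t,\theta)\pi_\infty(d\theta)$, and by
Corollary~\ref{cor:cons}(a),
\begin{equation}\label{eq:R}
 2R/(pN)\longrightarrow\mathcal R(\pi_\infty).
\end{equation}

If $\mathcal R(\pi_\infty)$ were positive, we would have $\lambda=b$ for large
$N$, and hence $\pi_\infty\{\hat\theta\}\ge b/(b+M)$. This contradicts the choice
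of $b$. So $\mathcal R(\pi_\infty)\le0$, that is,
\[
 \int_{t>0}|w_\infty|\,dF_\star\le\rho\int_{t<0}|w_\infty|\,dF_\star .
\]
Since $\int|w_\infty|\,dF_\star>0$ and $\rho<1$, it follows that
$m_\infty(\star)<0$.

By \eqref{eq:foc}, $a(0)\le0\le a(1)$. So by Lemma~\ref{lem:dich}(b) the
subsequence is contested. Lemma~\ref{lem:dich}(a) now shows that
$\Psi(V)\to-1$ in $P_\star$-probability. It also shows that the support of
$\pi_\infty$ consists of zeros of $m_\infty$, together with at most the point
$\hat\theta$. In particular $\pi_\infty$ is carried by $[0,1]$.

Let $\bar\theta$ be the mean of $\pi_\infty$. Then
$m_\infty(\theta)=K(\theta,\bar\theta)$ on $[0,1]$. If $\bar\theta>\hat\theta$, the
support contains a point $\theta\ge\bar\theta$, and there
$m_\infty(\theta)>K(\hat\theta,\hat\theta)=0$. This is impossible, and so is
$\bar\theta<\hat\theta$, by the same argument. Hence $\bar\theta=\hat\theta$.
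Since $\ell_\infty$ is affine in $\theta\in[0,1]$, we get
$\mathcal R(\pi_\infty)=\mathcal R(\delta_{\hat\theta})<0$. By \eqref{eq:R},
$\lambda=0$ for large $N$.

Every subsequence has a regular subsequence. So for all large $N$ we have
$\Lambda_N=0$, the strategies form an equilibrium of the original game, and
$\Psi(V)\to-1$ in $P_\star$-probability.
\end{proof}

\section{Conclusion}

How QV performs under uncertainty depends on what is uncertain. When voters
hold evidence about a policy that is independent of their tastes, QV can pool
the evidence and weigh the tastes, and under the conditions of
Theorem~\ref{thm:jury}(iii) it does so in every equilibrium. When tastes are
themselves evidence about the electorate, votes are weighted by beliefs as
well as by values. The resulting loss can approach one half under
affiliation, and can be total without it.

Several questions remain. We have excluded landslides only under the
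hypotheses of Theorems~\ref{thm:jury}(iii) and \ref{thm:aff}(iii), and we claim no
welfare bound for them elsewhere. In particular, for the payoff functions of
\cite{LW}, Theorem~\ref{thm:jury} gives efficient equilibria but does not show
that all equilibria are efficient. We have also not treated multidimensional
states, the unsmoothed majority rule, or collusion.

\appendix

\section{Proof of Proposition \ref{prop:exist}}\label{app:exist}

Balder's theorem \cite{Balder} applies to a Bayesian game with finitely many
players, measurable type spaces and compact metric action spaces. Suppose that
the payoffs are bounded, measurable and continuous in the actions, and that
the joint law of the types is absolutely continuous with respect to the product
of its marginals. The theorem states that an equilibrium in behavioral
strategies then exists.

The derivative in $v$ of a voter's expected payoff differs from $-2v$ by a
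bounded quantity. So all best responses lie in a compact interval that does
not depend on the other strategies or on the $\lambda_j\in[0,b]$. Restrict votes
to this interval. Add one uninformed player, who chooses the
$\lambda_j\in[0,b]$ and receives $\sum_j\lambda_j\sum_i\phi_j(t_i)v_i$. In the
term $u(t_i,\theta)\Psi(V)$ of voter $i$'s payoff, replace $u(t_i,\theta)$ by its
conditional mean given all the types. The joint law of the types has density
at most $L^N$ with respect to $F^N$, so Balder's theorem applies.

All payoffs are affine in the $\lambda_j$, so we may replace the added player's
mixed action by its mean. The voters' strategies are then an equilibrium of
the $\Lambda$-game. The added player maximizes $\sum_j\lambda_jR_j$, which gives
the two implications. \qed

\section{The Bernstein and Berry--Esseen Inequalities}\label{app:ineq}

Let $X_1,\dots,X_N$ be independent and centered, with $|X_i|\le\kappa$. Let $S$
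be their sum and $s^2$ its variance. Bernstein's inequality
\cite[Chapter 2]{BLM} states that
\[
 P\{|S|\ge y\}\le2\exp\Bigl(-\frac{y^2}{2s^2+2\kappa y/3}\Bigr),\qquad y>0 .
\]
The bound $e^z\le1+z+z^2e^{|z|}$, applied to each summand, also gives
\begin{equation}\label{eq:mgf}
 Ee^{\gamma S}\le\exp\bigl(\gamma^2e^{|\gamma|\kappa}s^2\bigr),
 \qquad\gamma\in\mathbb R .
\end{equation}
If the $X_i$ are identically distributed with variance $\sigma^2>0$, the
Berry--Esseen theorem \cite[Section XVI.5]{Feller} states that the distribution
function of $S/(\sigma\sqrt N)$ differs from the standard normal one by at most
$3E|X_1|^3/(\sigma^3\sqrt N)$.

\section{Exponential Families Are Rich}\label{app:rich}

Let the signal have law $e^{\theta s}Q(ds)/z(\theta)$, where $Q$ is a probability
measure with bounded, infinite support and $z(\theta)=\int e^{\theta s}Q(ds)$.
Then $\ell$ is bounded above and below, and
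$\partial_\theta\log\ell=s-z'(\theta)/z(\theta)$. So (C2) holds.

We claim that the functions $\theta\mapsto E_\theta\xi$, with $\xi$ bounded, are
dense in $C^1[0,1]$. Taking $\xi$ to be normalized indicators of small intervals
shows that their closure contains $e^{\theta s}/z(\theta)$ for every $s$ in the
support of $Q$. Suppose that a continuous linear functional annihilates these
functions. Its value on $e^{\theta s}/z(\theta)$ is an entire function of $s$
whose zeros accumulate, so it vanishes identically. Differentiating at $s=0$
shows that the functional annihilates every polynomial divided by $z$. It is
therefore zero, and the claim follows from the Hahn--Banach theorem.

Now choose $f\in C^1[0,1]$ with the sign of $\theta-\theta_0$, with
$f'(\theta_0)>0$, and with $\int f\,dG>0$. If $\theta\mapsto E_\theta\xi$ is close
enough to $f$ in $C^1[0,1]$, then $\xi_+=\xi-E_{\theta_0}\xi$ has the properties
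required in (R). Choosing $\int f\,dG<0$ instead gives $\xi_-$.

\end{document}
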